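\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem*{rmq}{Remark}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\conf}{Conf}
\DeclareMathOperator{\ad}{ad}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\hmax}{h^{\max}}
\newcommand{\Mo}{\mathring M}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\bo}{b_{\mathrm{odd}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\mc}{\mathcal}
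\newcommand{\g}{\mathbf g}
\newcommand{\uu}{\mathbf u}

\begin{document}
\title[Linear lower bounds for stable ranges]{Linear lower bounds for integral stable ranges of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $M$ be a closed oriented smooth manifold which is not a rational homology sphere. We prove that the local degree of the $\FI$-module $H^i(\conf M;\Z)$ is bounded independently of $i$ if and only if $\chi(M)=0$, and that otherwise it admits a lower bound linear in $i$ for infinitely many $i$. The known linear stable ranges therefore have the optimal order of growth. The obstruction is a family of homology classes which exist modulo $n-\chi(M)$. We construct them by inverting the secondary stabilization map, and detect them with a determinantal cocycle.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

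\subsection*{Stable ranges and the local degree}
The ordered configuration spaces $\conf_S M=\mathrm{Emb}(S,M)$ of a manifold form a co$\FI$-space, so each $H^i(\conf M)$ is an $\FI$-module. If $M$ is closed, connected, oriented and of dimension $d\geq2$, these modules are finitely generated \cite{Chu,CEF,CEFN}.

A finitely generated $\FI$-module $V$ becomes \emph{semi-induced}, that is, an iterated extension of free $\FI$-modules, after sufficiently many applications of the shift functor $\Sigma$. Its \emph{local degree} \cite{CMNR} is
\[\hmax V=\min\{h\geq-1:\ \Sigma^{h+1}V\text{ is semi-induced}\}.\]
This invariant measures where stable behaviour begins. For instance, over a field, $\dim V_n$ is a polynomial in $n$ for $n>\hmax V$. Two kinds of results are known for $V=H^i(\conf M)$.
\begin{enumerate}
\item When points can be added to configurations, the range does not depend on $i$. For open manifolds, $V$ is free \cite{CEF}. For manifolds with a nowhere vanishing vector field, Ellenberg and Wiltshire-Gordon \cite{EWG} showed that the Betti numbers over any field are polynomial for all $n>0$.
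\item For general closed manifolds the known bounds grow with $i$. The first explicit integral bound was exponential \cite{MW19}. Church, Miller, Nagpal and Reinhold proved $\hmax V\leq\max(-1,8i-2)$ \cite[Application A]{CMNR}. The linear ranges were then improved by Miller and Wilson \cite{MW20}, Bahran \cite{Bah} and Guès \cite{Gue}.
\end{enumerate}
The estimates used in (2) are sharp for abstract $\FI$-modules \cite{Bah}. To our knowledge, however, no manifold was known for which the local degree is unbounded, so the dependence on $i$ could have been an artefact of the proofs. Our main result is that it is unavoidable for essentially every closed oriented manifold not covered by (1).

Write $\chi$ for the Euler characteristic of $M$, $b$ for the sum of its rational Betti numbers and $\bo$ for the sum of the odd ones. Put
\[i(n)=(d-1)(n-1-\bo)+\frac{bd}{2}.\]

\begin{thmalpha}\label{thmA}
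Let $M$ be a closed connected oriented smooth manifold of dimension $d\geq2$. Suppose that $\chi\neq0$ and that $M$ is not a rational homology sphere. There is an integer $D\geq1$ with the following property. Let $p$ be a prime not dividing $D$, let $n\geq D$ satisfy $n\equiv\chi\pmod p$, and let $V$ be $H^{i(n)}(\conf M;\Z)$ or $H^{i(n)}(\conf M;\F_p)$. Then the $\FI$-homology $\HH_1(\Sigma^nV)$ is nonzero in cardinality $n+\chi-2$. In particular
\[\hmax V\geq n.\]
\end{thmalpha}

The two hypotheses are explained by the following complement, whose proof is a short variation on the idea of doubling points along a vector field \cite{BCWW,EWG}.

\begin{thmalpha}\label{thmB}
Let $M$ be a closed connected oriented smooth manifold of dimension $d\geq2$, and $R$ a commutative ring. For every $i$:
\begin{enumerate}
\item if $\chi=0$ in $R$, then $\hmax H^i(\conf M;R)\leq0$;
\item if $M$ is an $R$-homology sphere, then $\hmax H^i(\conf M;R)\leq2$.
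\end{enumerate}
\end{thmalpha}

Over $\Z$, Theorem \ref{thmA} applies to every large $n$ for which $n-\chi$ has a prime factor not dividing $D$. This is a set of integers of density one, so we obtain a dichotomy.

\begin{coralpha}
Let $M$ be as in Theorem \ref{thmB}, and not a rational homology sphere. If $\chi=0$, all the $H^i(\conf M;\Z)$ have local degree at most $0$. If $\chi\neq0$, then
\[\frac1{d-1}\ \leq\ \limsup_{i\to\infty}\frac{\hmax H^i(\conf M;\Z)}{i}\ <\ \infty,\]
and the same inequalities hold over $\F_p$ for all but finitely many $p$.
\end{coralpha}

For example, the pure braid groups of a closed oriented surface of genus at least $2$ satisfy $\hmax H^i\geq i-1$ for a set of $i$ of density one. For $\mathbb{CP}^2$ we get $\hmax H^{3n+3}\geq n$ for a set of $n$ of density one, although over $\F_3$ the local degree never exceeds $0$.

\begin{rmq}
We do not determine the exact slope or the exceptional primes, and the argument gives no lower bound over $\Q$. The statements concern the $\FI$-module structure: the dimension function of an $\FI$-module can become polynomial before the local degree is reached.
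\end{rmq}

The proof compares $M$ with the punctured manifold, as in \cite{RW,CP,MW20}, and uses the description of $\FI$-homology by total cofibers of cubes, as in \cite{Gue}. A dependence on the Euler characteristic modulo $p$ is familiar for unordered configuration spaces from the work of Cantero and Palmer \cite{CP}. The new step is to invert the operation which adds a pair of orbiting points, that is, the secondary stabilization map of Miller and Wilson \cite{MW19}. After this localization, the lowest piece of the Leray filtration is a cyclic module, and it satisfies two relations which involve $M$ only through $\chi$. Each relation needs only boundedly many points. Although we prove them rationally, they therefore hold modulo almost every prime $p$, and they produce cycles on far more than $p$ points.

\subsection*{Outline}
In Section \ref{s1} we prove Theorem \ref{thmB} and reduce Theorem \ref{thmA} to finding a cycle and a cocycle which pair nontrivially. The cycle is constructed in Section \ref{s2}. The cocycle is constructed in Section \ref{s3}, where we finish the proof.

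\subsection*{Conventions}
Manifolds are as in Theorem \ref{thmB}. We call the elements of a finite set $S$ \emph{labels}, and write $f_s$ for the map forgetting the point labelled $s$. Multilinear formulas are written for even arguments and even derivations. They extend to odd ones by the Koszul sign rule.

\section{Cubes, punctures and the local degree}\label{s1}

\subsection{Split cubes}
For an $\FI$-module $W$ and a finite set $T$, the groups $\HH_*(W)_T$ are the homology of the total complex of the cube $J\mapsto W_J$, $J\subseteq T$. A module presented in finite degrees is semi-induced if and only if $\HH_kW=0$ for all $k>0$; see \cite[Section 2]{CMNR}. We will also use Gan's exact sequence \cite{Gan}
\begin{equation}\label{gan}
\HH_1(W)_{K\sqcup\{*\}}\longrightarrow\HH_0(W)_K\longrightarrow\HH_0(\Sigma W)_K .
\end{equation}

Call a contravariant cube of modules \emph{split} if its maps $f_t$ have sections $\sigma_t$ which commute up to sign with the $f_{t'}$ for $t'\neq t$. The kernel of $f_t$ is then again a split cube. By induction, the homology of the total complex is concentrated at the vertex $T$, where it equals $\bigcap_t\ker f_t$. Hence, if a cube of chain complexes has split homology, the homology of its total fiber is $\bigcap_t\ker f_t$. Dually, the cohomology of a total cofiber is in the split case the cohomology at $T$ modulo the images of the $f_t^*$.

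\begin{proof}[Proof of Theorem \ref{thmB}]
Let $Q$ have one element in case (1) and three in case (2), and fix $q\in Q$. Let $P_T\to\conf_{Q\sqcup T}M$ be the bundle of unit tangent vectors at the point labelled $q$. Its Euler class is $\chi\omega_q$, where $\omega_q$ is the pullback of the generator of $H^d(M;R)$. This class is zero. That is clear in case (1), which includes odd $d$. In case (2) with $d$ even we have $\chi=2$. The diagonal classes $\omega_q+\omega_{q'}$ vanish for the three pairs of labels in $Q$, so $2\omega_q=0$.

A point can be added to an element of $P_T$ by placing it close to the point $q$, in the direction of the given vector. This commutes up to homotopy with forgetting the other points of $T$. The resulting cubes are split, so the $\FI$-module $H^i(P_\bullet;R)$ has no higher $\FI$-homology. The Gysin sequence reads
\[0\to\Sigma^{|Q|}H^i(\conf M;R)\to H^i(P_\bullet;R)\to\Sigma^{|Q|}H^{i-d+1}(\conf M;R)\to0 .\]
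By induction on $i$, the left-hand term has no higher $\FI$-homology either.
\end{proof}

From now on $M$ satisfies the hypotheses of Theorem \ref{thmA}. In particular $d$ is even.

\subsection{Operations on the punctured manifold}\label{ops}
Let $\Mo=M\smallsetminus\{x_0\}$. For a coefficient ring $R$ put
\[N_S=H_*(\conf_S\Mo;R)\otimes\det(\Z^S),\]
where the sign representation $\det(\Z^S)$ has the parity of $|S|$. This twist only serves to simplify signs. We recall the standard operations on these groups.

Adding a point near the puncture defines odd operators $\sigma_s$. They anticommute with one another, and they are sections of the $f_s$ which make all the cubes split.

Replacing the point $t$ by two points $t',t''$ orbiting each other defines an even operator $y\mapsto y|_{t=[t',t'']}$ of homological degree $d-1$. In the Fulton--MacPherson compactification \cite{Sin}, it is the transfer to the sphere bundle on which $t'$ and $t''$ collide, followed by the inclusion of that boundary face. It is antisymmetric in $t',t''$. It satisfies the Jacobi identity, because the face on which three points collide is a fiberwise bordism between the three iterated operations. Thus any Lie word can be substituted for a label, and $N$ is a right module over the Lie operad.

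For a Lie word $\ell$ on new labels, set $\ell\cdot y=(\sigma_ty)|_{t=\ell}$. These operators anticommute and are compatible with substitution. We write
\[\br{\ell,\ell'}\,y=[\ell,\ell']\cdot y .\]
Forgetting a label of $\ell$ or $\ell'$ kills this class, and forgetting any other label commutes with $\br{\ell,\ell'}$ up to sign.

By the Thom isomorphism, the homology of the pair $(\conf_SM,\conf_S\Mo)$ is $\bigoplus_{s\in S}N_{S-s}$, shifted up by $d$. On the summand $s$, the connecting map $\beta_s\colon N_{S-s}\to N_S$ lets a new point $s$ run over a small sphere around $x_0$. Removing from $M$ small balls around $x_0$ and around the points of a configuration gives a fiberwise bordism from this sphere to the spheres around those points. With a suitable orientation we therefore have
\[\beta_sy=\sum_{t\in S-s}y|_{t=[s,t]}=:\ad_sy .\]
In particular
\begin{equation}\label{comm}
\beta_s\sigma_*y=\sigma_*\beta_sy+\br{s,*}\,y .
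\end{equation}

\subsection{A criterion}
Let $S=Q\sqcup K$, and put $K^+=K\sqcup\{*\}$ and $S^+=Q\sqcup K^+$. For $X=M$ or $\Mo$, let $\mc T(X)$ be the total cofiber of the cube
\[J\longmapsto C^*(\conf_{Q\sqcup J}X;R),\qquad J\subseteq K^+ .\]
We say that $h\in H^*(\conf_{S^+}\Mo;R)$ is \emph{admissible} if its image in $H^*\mc T(\Mo)$ comes from $H^*\mc T(M)$. For a family $z=(z_s)\in\bigoplus_{s\in S}N_{S-s}$ put
\[\beta z=\sum_s\beta_sz_s\in N_S,\qquad\theta z=\sum_s\br{s,*}\,z_s\in N_{S^+}.\]

\begin{prop}\label{criterion}
Let $R=\Z[1/D]$ and let $p$ be a prime not dividing $D$. Suppose that the $z_s$ have degree $i-d$, that $f_kz_s=0$ for $k\in K\smallsetminus\{s\}$, and that $\beta z$ is divisible by $p$. Suppose that $h(\theta z)\not\equiv0\pmod p$ for some admissible $h$. Then
\[\HH_1(\Sigma^{|Q|}V)_{K^+}\neq0\]
for $V=H^i(\conf M;\Z)$ and for $V=H^i(\conf M;\F_p)$.
\end{prop}

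\begin{proof}
The forgetful maps respect the decomposition of the homology of the pairs $(\conf M,\conf\Mo)$, and $f_s$ is zero on the summand $s$. So the relative cubes are split, like those of $\Mo$.

We first use the long exact sequence of total fibers over $K$, with coefficients in $\F_p$. It shows that $z$ is the image of a class $\bar z\in H_i(\conf_SM;\F_p)$ with $f_k\bar z=0$ for all $k\in K$.

Next let $\delta h\in H^i(\conf_{S^+}M,\conf_{S^+}\Mo;R)$ be the coboundary of $h$. As $h$ is admissible, $\delta h$ vanishes in the relative total cofiber. Hence $\delta h=\sum_{t\in K^+}f_t^*\zeta_t$ for some relative classes $\zeta_t$. Their images $\alpha_t\in H^i(\conf_{S^+-t}M;R)$ satisfy
\begin{equation}\label{relation}
\sum_{t\in K^+}f_t^*\alpha_t=0 .
\end{equation}
Evaluate $\delta h$ on the relative class $(\sigma_*z_s)_{s\in S}$. This class is killed by the $f_k$ for $k\in K$, and $f_*$ sends it to $z$. Using \eqref{comm} we find, modulo $p$,
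\[\pm\alpha_*(\bar z)=h\Big(\sum_s\beta_s\sigma_*z_s\Big)=h(\theta z)\neq0 .\]
Let $W$ be $\Sigma^{|Q|}H^i(\conf M)$ with coefficients in $R$ or $\F_p$. Since $f_k\bar z=0$ for $k\in K$, the class $\alpha_*$ is nonzero in $\HH_0(W)_K$. By \eqref{relation} it maps to zero in $\HH_0(\Sigma W)_K$. So $\HH_1(W)_{K^+}\neq0$ by \eqref{gan}. The statement over $\Z$ follows because $R$ is flat.
\end{proof}

\section{Inverting the secondary stabilization map}\label{s2}

Coefficients are rational until Proposition \ref{cycles}.

\subsection{The Leray spectral sequence}
Let $U$ be the super vector space with a basis of \emph{letters} consisting of an even letter $\eta$, an odd letter $v$, and countably many other even letters $s,t,\dots$. Let $L$ be the free Lie superalgebra on $U$, and put
\[N(U)=\bigoplus_{k\geq0}\big(N_{\{1,\dots,k\}}\otimes U^{\otimes k}\big)_{S_k}.\]
An element of degree $m$ in $\eta$, of degree $m'$ in $v$, and linear in some other letters, is the same as a class in some $N_S$ which is symmetric in $m$ labels and antisymmetric in $m'$ others. By Section \ref{ops}, the derivations of $L$ act on $N(U)$, and so does the graded exterior algebra $\mc A=\Lambda[L,L]$, in a compatible way. Substituting an element of $L$ for a letter which occurs linearly is a special case of applying a derivation. The element
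\[\kappa=\br{v,\eta}\in\mc A\]
is even, whereas $\br{v,v}$ is odd and $\br{\eta,\eta}=0$.

We use Totaro's description \cite{Tot} of the Leray spectral sequence of $\conf_S\Mo\subset\Mo^S$, in the Lie-theoretic form due to Getzler \cite{Get}; see also \cite{Knu}. Give $H=H_*(\Mo)$ the intersection product. Dualized and evaluated on $U$, the spectral sequence converges to $N(U)$. Its first nontrivial page is the Chevalley--Eilenberg complex
\[E=\Lambda(H\otimes L),\]
whose differential $\partial$ replaces two factors $a\ell$ and $a'\ell'$ by $\pm(a\cdot a')[\ell,\ell']$. The \emph{length} of a monomial is its number of factors, and its \emph{weight} is the sum of the degrees of its homology classes. The weight is the Leray filtration degree. We denote the corresponding increasing filtration of $N(U)$ by $F_\bullet$. All differentials lower the weight.

The operations of Section \ref{ops} act on this spectral sequence. Indeed, $f_s$ and $\sigma_s$ cover maps between powers of $\Mo$, and the sphere bundle defining substitution lies over a diagonal, so that integration along its fibers is a map of complexes of sheaves. On $E$, derivations act through $L$, the operator $\ell\cdot$ is multiplication by $\pt\otimes\ell$, and $f_s$ removes a factor $\pt\otimes s$.

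The subspace $\pt\otimes U$ of the Lie algebra $H\otimes L$ is a central direct factor. So $E=E'\otimes\Lambda(\pt\otimes U)$, where $E'$ is the subcomplex spanned by the monomials with no factor in $\pt\otimes U$.

\subsection{The lowest weight}
Let $a$ run over a homogeneous basis of $\bigoplus_{0<j<d}H_j(M)$. By Poincaré duality, the sum of the degrees of these classes is $w=(b-2)d/2$. Put
\[\g_0=\prod_{a\text{ even}}a\eta\ \prod_{a\text{ odd}}av\ \in E' .\]

\begin{lemme}\label{lowest}
The homology of $E'[\kappa^{-1}]$ vanishes in weights less than $w$. Its weight $w$ part $\mc G$ is generated over $\mc A[\kappa^{-1}]$ by a cycle $\g=\g_0+\cdots$, in which each omitted monomial has a factor other than $\kappa$ containing at least two letters. Moreover, there are $A(t),B(t)\in\mc A[\kappa^{-1}]$ such that in $\mc G$
\begin{equation}\label{rank}
\br{s,t}\,\g=\big(\br{s,\eta}A(t)+\br{s,v}B(t)\big)\,\g .
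\end{equation}
\end{lemme}

\begin{proof}
Call the generators $a\eta$, $av$ and $\kappa$ \emph{basic}. Give a non-basic generator with $m$ letters \emph{height} $2m-1$, give the basic ones height $0$, and extend additively to monomials. Then $\partial=\partial_0+\partial_+$, where $\partial_+$ strictly raises the height and
\[\partial_0=\kappa\sum_a\pm\frac{\partial}{\partial(a\eta)}\frac{\partial}{\partial(a'v)} .\]
Here $(a')$ is the basis dual to $(a)$ for the intersection pairing.

For fixed weight, length and degree in each letter, $E'[\kappa^{-1}]$ is finite dimensional. Indeed, the weight bounds the number of factors whose homology class has positive degree, and these include all factors with one letter. The sum of $m-2$ over the factors is fixed, so the factors with at least three letters are bounded in number and size. The factors containing a letter other than $\eta,v$ are bounded in number too. There remain $\br{v,v}$, which squares to zero, and $\kappa$, whose exponent is then determined. So the spectral sequence of the height filtration converges.

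For each $a$, one of $a\eta$ and $a'v$ is an odd variable $\Theta$ and the other is an even variable $X$. The homology of $\Q[X]\otimes\Lambda[\Theta]$ for $\partial_X\partial_\Theta$ is spanned by $\Theta$. Thus the homology of $\partial_0$ is free on $\g_0$ over the algebra generated by $\kappa^{\pm1}$ and the non-basic generators. It vanishes below weight $w$, and in weight $w$ it is $\mc A[\kappa^{-1}]\g_0$. As $\partial$ lowers the weight, $\g_0$ extends to a homogeneous cycle $\g$ by terms of positive height. Subtracting leading terms, we see that a cycle of weight $w$ and height at least $k$ is homologous to $\alpha\g$, with $\alpha\in\mc A[\kappa^{-1}]$ of height at least $k$.

Since $M$ is not a rational homology sphere, there is at least one class $a$. The boundary of $(as)(a't)\g$ is $\pm\br{s,t}\g$ plus a cycle of height at least $4$. Hence $\br{s,t}\g=\alpha\g$ in $\mc G$, where $\alpha$ has height at least $4$ and the same length and multidegree as $\br{s,t}$. By counting letters, every factor of a monomial of $\alpha$ has exactly two letters. The only such monomial with $s$ and $t$ in the same factor is $\br{s,t}$, which has height $3$. So each monomial of $\alpha$ contains $\br{s,\eta}$ or $\br{s,v}$.
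\end{proof}

By the lemma, $F_{w-1}N(U)[\kappa^{-1}]=0$, and no differential of the localized Leray spectral sequence leaves weight $w$. We obtain a map
\begin{equation}\label{edge}
\mc G\longrightarrow F_wN(U)[\kappa^{-1}]
\end{equation}
which commutes with $\mc A$ and with derivations. Its image is killed by the forgetful maps.

\subsection{Two relations}
Put $\uu=\kappa^{-\bo}\g$. This generator of $\mc G$ has degree $0$ in $v$ and degree $\chi-2$ in $\eta$, which is how the Euler characteristic enters. Let $\mc B$ be the quotient of $\mc A[\kappa^{-1}]$ by the annihilator of $\uu$. Since $\mc G$ is cyclic, this annihilator is stable under derivations of $L$, so they act on $\mc B$.

\begin{prop}\label{tworelations}
There is an even linear map $\phi\colon L\to\mc B$ with $\phi(\eta)=1$ such that the elements $y(\ell)=\phi(\ell)\uu$ satisfy
\begin{gather}
\br{\ell_1,\ell_2}\,y(\ell_3)+\br{\ell_2,\ell_3}\,y(\ell_1)+\br{\ell_3,\ell_1}\,y(\ell_2)=0,\label{R1}\\
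\ad_sy(t)-\ad_ty(s)=(\chi-1)\,y([s,t]).\label{R2}
\end{gather}
The element $y(t)$ has degree $\chi-3$ in $\eta$, degree $0$ in $v$, and homological degree $w-(d-1)\bo$. The element $y(\ell)$ is obtained from it by substitution.
\end{prop}

\begin{proof}
\emph{Step 1: the form $\lambda=\br{-,-}$ is decomposable.} Extend $\lambda$ to a $\mc B$-bilinear form on $\mc B\otimes L$. Since $2\kappa$ is invertible, there is an odd multiple $c$ of $\br{v,v}\kappa^{-1}$ such that $v'=v+c\eta$ is isotropic. Then $\eta,v'$ span a hyperbolic plane. By \eqref{rank}, its orthogonal complement lies in the radical of $\lambda$. Put
\[\xi(\ell)=\br{\ell,\eta},\qquad\phi(\ell)=-\kappa^{-1}\br{\ell,v'}.\]
Projecting orthogonally to the plane gives $\br{\ell,\ell'}=\xi(\ell)\phi(\ell')-\phi(\ell)\xi(\ell')$, that is, $\lambda=\xi\wedge\phi$. Hence $\lambda\wedge\phi=0$, which is \eqref{R1}. The statements on degrees and substitution follow from the formula for $\phi$.

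\emph{Step 2: derivatives of $\phi$.} Multiplication by the odd one-form $\xi$ is injective on alternating $\mc B$-valued forms on $L$. To see this, let $\iota$ be contraction with $v$, an even derivation with $\iota\xi=\pm\kappa$. If $\psi\neq0$ and $j$ is maximal with $\iota^j\psi\neq0$, then $\iota^{j+1}(\xi\wedge\psi)=\pm(j+1)\kappa\,\iota^j\psi\neq0$.

By the Jacobi identity, $\lambda$ is closed for the Lie algebra differential $\mathrm d$ with trivial coefficients. Differentiating $\lambda\wedge\phi=0$ gives $\xi\wedge\phi\wedge\mathrm d\phi=0$, so $\phi\wedge\mathrm d\phi=0$. Evaluated on $(s,t,\eta)$, this says
\begin{equation}\label{frob}
\phi([s,\eta])\phi(t)-\phi([t,\eta])\phi(s)=\phi([s,t]).
\end{equation}
Similarly, let $\Delta$ be a derivation of $L$, and put $\phi'(\ell)=\Delta(\phi(\ell))-\phi(\Delta\ell)$. As $\lambda$ is $\Delta$-equivariant, we get $\lambda\wedge\phi'=0$, so $\phi\wedge\phi'=0$ and $\phi'=\phi'(\eta)\phi$. In other words
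\begin{equation}\label{dphi}
\Delta(\phi(\ell))=\phi(\Delta\ell)-\phi(\Delta\eta)\phi(\ell).
\end{equation}

\emph{Step 3: derivatives of $\uu$.} We claim that
\begin{equation}\label{du}
\Delta\uu=(\chi-2)\,\phi(\Delta\eta)\,\uu .
\end{equation}
Write $\Delta_{x\to\ell}$ for the derivation sending the letter $x$ to $\ell$ and the other letters to zero. As $\uu$ involves only $\eta$ and $v$, it suffices by substitution to treat $\Delta_{v\to t}$ and $\Delta_{\eta\to t}$. Each of them multiplies $\uu$ by an element of $\mc A[\kappa^{-1}]$ of length $0$ and total degree $0$ in the letters. All factors of such an element have two letters. Listing the monomials of the right multidegree gives rational numbers $c_1,c_2,c_3$ with
\[\Delta_{v\to t}\uu=c_1\,\xi(t)\kappa^{-1}\uu,\qquad
\Delta_{\eta\to t}\uu=\big(c_2\,\phi(t)+c_3\br{v,v}\xi(t)\kappa^{-2}\big)\uu .\]
Substituting $t=v$ in the first formula gives $c_1\uu=0$, since $\uu$ has degree $0$ in $v$. Substituting $t=\eta$ in the second gives $c_2\uu=(\chi-2)\uu$.

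Now $\Delta_{v\to\eta}$ kills $\uu$, and so does its commutator $\pm\Delta_{v\to t}$ with $\Delta_{\eta\to t}$. It therefore kills $\Delta_{\eta\to t}\uu$. It also kills $\kappa$, $\xi(t)$ and, by \eqref{dphi}, $\phi(t)$, while it sends $\br{v,v}$ to $\pm2\kappa$. Hence $c_3\,\xi(t)\uu=0$, which proves \eqref{du}.

By \eqref{dphi} and \eqref{du},
\[\ad_sy(t)=y([s,t])+(\chi-3)\,\phi([s,\eta])\phi(t)\,\uu .\]
Antisymmetrizing in $s,t$ and using \eqref{frob} gives \eqref{R2}.
\end{proof}

\subsection{Cycles modulo $n-\chi$}
Consider $n$ pairs of letters $(s_j,t_j)$, and put $\ell_j=[s_j,t_j]$. Define
\[X=\prod_{j=1}^n\br{s_j,t_j},\qquad X_j=(-1)^{j-1}\prod_{k\neq j}\br{s_k,t_k},\]
so that $X=\br{s_j,t_j}X_j$. Set
\begin{equation}\label{z}
z=\sum_j\big(s_j\otimes X_j\,y(t_j)-t_j\otimes X_j\,y(s_j)\big)\in U\otimes\mc G,\qquad Y=\sum_jX_j\,y(\ell_j).
\end{equation}
As in Section \ref{s1}, let $\beta(s\otimes y)=\ad_sy$ and $\theta(s\otimes y)=\br{s,*}y$.

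\begin{lemme}\label{identities}
In $\mc G$ we have $\beta z=(\chi-n)Y$ and $\theta z=nX\,y(*)$.
\end{lemme}

\begin{proof}
Relation \eqref{R1} can be written
\begin{equation}\label{R1bis}
\br{s_j,\ell}\,y(t_j)-\br{t_j,\ell}\,y(s_j)=\br{s_j,t_j}\,y(\ell).
\end{equation}
Taking $\ell=*$ shows that each $j$ contributes $Xy(*)$ to $\theta z$.

Expand $\beta z$ by the Leibniz rule. By \eqref{R2}, the terms in which the derivation acts on $y$ add up to $(\chi-1)Y$. For $k\neq j$, write $X_j=\br{s_k,t_k}X_{jk}$, where $X_{jk}$ is the signed product of the remaining factors. Then $X_k=-\br{s_j,t_j}X_{jk}$. By \eqref{R1bis} with $\ell=\ell_k$, the terms in which the derivation acts on the $k$-th factor of $X_j$ give
\[\br{s_j,t_j}X_{jk}\,y(\ell_k)=-X_k\,y(\ell_k).\]
Their sum over all $j\neq k$ is $-(n-1)Y$.
\end{proof}

We now remove the localization, and bound the denominators independently of $n$.

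\begin{prop}\label{cycles}
There are integers $r,D$ with the following property. For $n\geq r$, take $r$ of the pairs equal to $(v,\eta)$, and let the other pairs consist of distinct new letters. Then $z$, $Y$ and $Xy(*)$ lift to homology classes with coefficients in $\Z[1/D]$ which satisfy the identities of Lemma \ref{identities}. The components of $z$ are killed by all forgetful maps. Rationally, the lift of $Xy(*)$ lies in $F_w$, and its leading term is the cycle $X\phi(*)\uu$ of $E'$.
\end{prop}

\begin{proof}
For $r_0$ large, $\kappa^{r_0}y(t)$ is represented by a cycle of $E'$, and its image under \eqref{edge} lifts to a class $\tilde y(t)\in F_wN(U)$. After increasing $r_0$, this class has that cycle as leading term and is killed by the forgetful maps. If $r>r_0$ of the pairs equal $(v,\eta)$, every term of $z$, $Y$ and $Xy(*)$ is an $\mc A$-multiple of some $\kappa^{r_0}y(\ell)$. Replacing this by $\tilde y(\ell)$ defines the lifts.

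Fix these $r$ pairs, and let the remaining pairs $e_1,\dots,e_m$ vary. By the Leibniz rule, the difference between the two sides of either identity has the form
\begin{equation}\label{defect}
\sum_{I\subseteq\{1,\dots,m\},\ |I|\leq2}\pm\Big(\prod_{j\notin I}\br{e_j}\Big)\,\varepsilon_{|I|}\big((e_j)_{j\in I}\big),
\end{equation}
where the classes $\varepsilon_0,\varepsilon_1,\varepsilon_2$ do not depend on $m$. Here we have written the coefficient $n$ as $r+\sum_{j=1}^m1$. By Lemma \ref{identities} for $m=0,1,2$, these classes are killed by some power $\kappa^{r'}$. So \eqref{defect} vanishes whenever $r'+2$ of the $e_j$ equal $(v,\eta)$. After replacing $r$ by $r+r'+2$, we may therefore assume that $\varepsilon_0=\varepsilon_1=\varepsilon_2=0$.

The class $\tilde y$, the symmetrizations over the labels carrying $\eta$ and $v$, and the equations $\varepsilon_k=0$ involve a bounded number of labels. The corresponding integral homology groups are finitely generated. Hence these classes are defined, and these equations hold, over some $\Z[1/D]$. The expansion \eqref{defect} uses only the Leibniz rule, so it is valid over that ring for every $m$.
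\end{proof}

Let $Q$ be the set of labels carrying $v$ or one of the new letters $s_j$, and $K$ the set of labels carrying $\eta$ or one of the new letters $t_j$. Then $z$ is a family $(z_s)_{s\in Q\sqcup K}$ as in Proposition \ref{criterion}, with
\begin{equation}\label{sizes}
|Q|=n,\qquad|K^+|=n+\chi-2,\qquad\deg z_s=(d-1)(n-1-\bo)+w=i(n)-d .
\end{equation}

\section{A determinantal cocycle}\label{s3}

It remains to detect $Xy(*)$ by an admissible class. Since $|K^+|$ can exceed $p$, we cannot average over its permutations. We instead write down a determinant with columns indexed by $K^+$, in a cochain model on which these permutations act strictly. The formula is modelled on Cramer's rule, as in the Buchsbaum--Rim complex.

\subsection{Construction}
Let $R=\Z[1/D]$, with $D$ enlarged so that $H_*(M;R)$ is free and the classes $a$ form a basis in degrees strictly between $0$ and $d$. Fix $n\geq2$ and a Riemannian metric on $M$. For small $\rho>0$, the inclusions $\conf^\rho_{Q\sqcup J}M\subset\conf_{Q\sqcup J}M$ of the configurations with mutual distances at least $\rho$ are homotopy equivalences. Choose a triangulation of mesh much smaller than $\rho$, and let $C$ be its complex of simplicial $R$-cochains. Then $C^{\otimes k}$ is the cellular cochain complex of $M^k$.

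Choose cocycles $c_a$ dual to the classes $a$, cocycles $c'_a$ of complementary degrees, and a top degree cocycle $\omega$ supported near $x_0$, such that the right side of the next formula represents the diagonal class. There is then a cochain $G\in C\otimes C$ of degree $d-1$ such that
\begin{equation}\label{G}
\mathrm dG=\omega\otimes1+1\otimes\omega+\sum_ac'_a\otimes c_a
\end{equation}
on all products of two disjoint simplices.

Let $\widetilde C=C\oplus R\,e$, with $\mathrm de=1$. The antisymmetric tensors in $\bigoplus_k\widetilde C^{\otimes k}$ form a differential algebra under the shuffle product. It is graded commutative when the parity of $\widetilde C$ is reversed. We call its tensor factors \emph{columns}. Tensor it with one copy of $C\otimes C$ for each $q\in Q$, which we call \emph{row} $q$ and think of as cochains in two variables $x_q,x'_q$. Elements of different rows commute in the graded sense. Define
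\begin{align*}
m_{q,a}&=c'_a(x_q)-c'_a(x'_q),\\
\gamma_q&=G(x_q,-)-G(x'_q,-)-\big(\omega(x_q)-\omega(x'_q)\big)\,e .
\end{align*}
Thus $m_{q,a}$ has no column, and $\gamma_q$ is an even element with one column. The terms $1\otimes\omega$ cancel in $\mathrm d\gamma_q$, and the terms $\omega\otimes1$ are cancelled by $\mathrm de$. So wherever \eqref{G} holds,
\[\mathrm d\gamma_q=\sum_am_{q,a}\,c_a .\]
Introduce an odd variable $\vartheta_a$ for each odd $a$, and write $[\,\cdot\,]_\vartheta$ for the coefficient of the product of all of them. Put
\[\Pi=\prod_{q\in Q}\Big(\gamma_q+\sum_{a\text{ odd}}m_{q,a}\vartheta_a\Big),\qquad
\Omega=\Big(\prod_{a\text{ even}}c_a\Big)\,[\Pi]_\vartheta .\]
The element $\Omega$ has $(b-\bo-2)+(n-\bo)=n+\chi-2$ columns, which we index by $K^+$.

For $J\subseteq K^+$, let $Z_J\subset(M^2)^Q\times M^J$ be the union of the cells in which every simplex belonging to a row is disjoint from every simplex belonging to a column. Restriction to these subcomplexes maps $(C\otimes C)^{\otimes Q}\otimes\widetilde C^{\otimes K^+}$ to the total cofiber of the cube $J\mapsto C^*(Z_J)$.

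\begin{lemme}
The image of $\Omega$ in this total cofiber is a cocycle.
\end{lemme}

\begin{proof}
We have $\mathrm d\Pi=\sum_a\sum_qm_{q,a}c_a\Pi_q$, where $\Pi_q$ omits the factor $q$. For even $a$, the column $c_a$ is odd in the shuffle algebra, so the corresponding term is killed by the product of the even classes. For odd $a$, the corresponding term is $\pm c_a\,\partial\Pi/\partial\vartheta_a$. It does not contain $\vartheta_a$, so it does not contribute to $[\,\cdot\,]_\vartheta$.
\end{proof}

Single out two labels $1,2\in Q$. Given a configuration, let $x_q$ be its point labelled $q$, and set
\[x'_1=x_2,\qquad x'_q=x_1\quad(q\neq1).\]
This defines a map of cubes $\conf^\rho_{Q\sqcup J}M\to Z_J$. Pulling back $\Omega$ gives a class in $H^*\mc T(M)$. On configurations which avoid a ball around $x_0$ containing the support of $\omega$, the terms involving $e$ vanish. There $\Omega$ is an ordinary cocycle at the vertex $K^+$. It therefore defines an admissible class
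\[h\in H^{i(n)-1}(\conf_{S^+}\Mo;R).\]

\subsection{The pairing}

\begin{lemme}\label{pairing}
For the class $Xy(*)$ of Proposition \ref{cycles}, we have $h(Xy(*))=\pm2c$, where $c$ is a nonzero rational number independent of $n$.
\end{lemme}

\begin{proof}
We compute with real coefficients and replace simplicial cochains by their Whitney forms. The difference between the two sides of \eqref{G} is then a closed form supported in a thin tubular neighbourhood of the diagonal. Off the diagonal, it has a primitive supported in such a neighbourhood. Correcting $G$ by this primitive changes nothing on $\conf^\rho$, and makes \eqref{G} hold on all of $\conf_2M$. The corrected form has period $\pm1$ on a sphere linking the diagonal.

The class $h$ is now represented by the form
\begin{equation}\label{form}
\Big(\prod_{a\text{ even}}c_a\Big)\Big[(\Gamma_1-\Gamma_2)\prod_{q\neq1}(\Gamma_q-\Gamma_1)\Big]_\vartheta,
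\qquad\Gamma_q=G(x_q,-)+\sum_{a\text{ odd}}c'_a(x_q)\vartheta_a ,
\end{equation}
in which the $\Gamma_q$ commute. This is a homogeneous polynomial of degree $k=n-\bo$ in the forms $G(x_q,x_t)$, with $q\in Q$ and $t\in K^+$. Its coefficients are closed forms of degree $w$ on $\Mo^{S^+}$. Formal polynomials of degree at most $k$ in these forms make up a complex of sheaves on $\Mo^{S^+}$ with no cohomology above degree $k(d-1)$. So $h$ has Leray filtration $w$, and its leading term is the same polynomial in Totaro's generators. We may therefore evaluate \eqref{form} on the cycle $X\phi(*)\uu\in E'$.

The expression in brackets has degree $n$ in the $n$ variables $\Gamma_q$. A monomial which omits $\Gamma_q$ pairs only with chains having a factor $\pt\otimes q$, so it vanishes on $E'$. The only remaining monomial is $\prod_q\Gamma_q$, and its coefficient is $2$.

It remains to evaluate $\big(\prod_{a\text{ even}}c_a\big)\big[\prod_q\Gamma_q\big]_\vartheta$. This element is the signed sum over all ways of doing the following: assign the even classes $c_a$ to distinct labels of $K^+$, assign the odd classes $c'_a$ to distinct labels of $Q$, and match the remaining labels of $Q$ with the remaining labels of $K^+$. Each factor $\br{s_j,t_j}$ made of new letters contributes $\pm1$, so up to sign the value is the one for $n=r$.

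With our sign twist, this element is symmetric in $K^+$ and antisymmetric in $Q$. So we may substitute $\eta$ for $*$, which turns $\kappa^r\phi(*)\uu$ into $\kappa^{r-\bo}\g$. The monomials detected by the sum above have only basic factors, so by Lemma \ref{lowest} only $\kappa^{r-\bo}\g_0$ contributes. Its contribution is a nonzero combinatorial factor times the determinant of the pairing between the odd classes $c'_a$ and the odd classes $a$. This determinant is nonzero by Poincaré duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Enlarge $D$ so that $D\geq\max(r,2)$ and $2c\chi$ is a unit of $\Z[1/D]$. Let $p$ and $n$ be as in the statement, and take the family $z$ of Proposition \ref{cycles}. Its components are killed by the forgetful maps, and $\beta z=(\chi-n)Y$ is divisible by $p$. By Lemma \ref{pairing}, the admissible class $h$ satisfies
\[h(\theta z)=n\,h(Xy(*))=\pm2cn\equiv\pm2c\chi\not\equiv0\pmod p .\]
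By Proposition \ref{criterion} and \eqref{sizes}, $\HH_1(\Sigma^nV)$ is nonzero in cardinality $n+\chi-2$. So $\Sigma^nV$ is not semi-induced. Shifts of semi-induced modules are semi-induced, and hence $\hmax V\geq n$.
\end{proof}

\end{document}
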